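\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of a Linear Welfare Gap\\ for Stable Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller who posts prices on $m$ indivisible items and must give every buyer a utility-maximizing bundle, but may leave items unsold.
Feldman, Gravin and Lucier proved that this requirement can cost a factor of $\Omega(\sqrt m)$ in social welfare, already with two submodular buyers.
We give a short, elementary proof of their theorem.
Each valuation is a one-line formula, and the analysis uses only the definition of demand.
The proof gives the stronger bound $\Omega(m)$, which is optimal up to a constant factor.
With one small change it applies to two coverage valuations, a case that they left open.
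\end{abstract}

\section{Introduction}

Posting a price on each item is one of the simplest ways to run a combinatorial market.
The prices are \emph{stable} if all buyers can be served at once, each with a bundle that she likes best at those prices.
For gross substitutes valuations, stability is compatible with optimal welfare, because a Walrasian equilibrium exists~\cite{KC82}.
Outside this class an equilibrium may fail to exist~\cite{GS99}, and the seller may have to price some items out of the market.

How much welfare is lost in this way?
Feldman, Gravin and Lucier~\cite{FGL15} showed that the loss can be a factor of $\Omega(\sqrt m)$ in a market with $m$ items and two submodular buyers.
The purpose of this note is to give a simpler proof of that theorem.

\subsection{Our results}

We prove the theorem with $m$ in place of $\sqrt m$.

\medskip\noindent{\bf Main Result:}
{\em For every $m\ge2$ there is a market with $m$ items and two submodular buyers in which the optimal welfare is at least $m-1$, while every stable outcome has welfare less than $4$.}

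\medskip
The linear order cannot be improved, since selling one item already gives an $m$-approximation (Appendix~\ref{app:upper}).
We also obtain a linear gap for two coverage valuations.
This answers in the negative the question, raised in~\cite{FGL15}, of whether that class admits a constant approximation.

\medskip\noindent{\it Techniques.}
The proof in~\cite{FGL15} splits the items into $\sqrt m$ buckets, plants a non-submodular example in each, and restores submodularity by adding a dominant concave term.
For every large set of sold items, it then identifies an optimal integral allocation and constructs a better fractional one.
Stability is ruled out through the configuration LP characterization of Walrasian equilibria~\cite{BM97}.

We need no buckets, optimal allocations or linear programs.
We give the items geometrically decreasing weights, so that of any two items one is much heavier than the other.
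The first buyer is nearly additive; she prefers heavy items when she buys just one, and light items when she buys more.
The second buyer wants any two items.
A few direct deviations then show that the first buyer can never be sold more than one item.

\subsection{Related work}

The closest work is~\cite{FGL15}, and as far as we know it contains the only earlier proof of the theorem.
We borrow from it the idea of adding a tiny asymmetric perturbation to a symmetric valuation.
Some asymmetry is necessary because, as pointed out there, symmetric submodular valuations are gross substitutes.

The same authors had earlier proved a linear gap for the larger class of XOS valuations~\cite{FGL13}.
Their example sets a unit-demand buyer against a buyer who values a lone item disproportionately.
Our two buyers play similar roles.
The difference is that the geometric weights make the premium for a lone item effective on every large set of sold items, without violating submodularity.

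Stable prices generalize the envy-free prices for unit-demand buyers studied in~\cite{GHK05}.
A seller who may bundle items before pricing them can always secure half of the optimal welfare~\cite{FGL13}.

\section{Model and Preliminaries}

Let $M=\{1,\dots,m\}$ be the set of items.
Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$.
For a vector $x\in\mathbb R^M$ we write $x(S)=\sum_{j\in S}x_j$.
At prices $p$, the \emph{utility} of a set $S$ to buyer $i$ is $v_i(S)-p(S)$.

An \emph{allocation} gives the buyers pairwise disjoint sets $X_i$, which need not cover $M$.
Its \emph{welfare} is $\sum_i v_i(X_i)$, and $\OPT$ is the largest welfare of any allocation.
An allocation and a price vector form a \emph{stable outcome} if each $X_i$ maximizes the utility of buyer $i$ over all subsets of $M$.

\subsection{Valuation Classes}

For $j\notin S$, let $v(j\mid S)=v(S\cup\{j\})-v(S)$.
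\begin{itemize}
\item $v$ is \emph{submodular} if $v(j\mid S)\ge v(j\mid T)$ whenever $S\subseteq T$ and $j\notin T$.
\item $v$ is a \emph{coverage} valuation if each item covers a subset of a finite universe of nonnegatively weighted elements, and $v(S)$ is the total weight of the elements covered by at least one item of $S$.
\end{itemize}
Every coverage valuation is submodular.

\section{Submodular Valuations}
\label{sec:submodular}

The following statement contains the main theorem of~\cite{FGL15}.

\begin{theorem}
\label{thm:main}
For every $m\ge2$ there are two submodular valuations on $m$ items such that $\OPT\ge m-1$ and every stable outcome has welfare at most $3+\frac1{4m^2}$.
In particular, no stable outcome approximates the optimal welfare within a factor better than $\Omega(m)$.
\end{theorem}

\begin{proof}
The idea is as follows.
If buyer 1 holds several items, then buyer 2 must hold two items that are heavier than all of them and no more expensive.
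Buyer 1 declines to add the lighter of these two, which forces the prices of her own items almost up to their value.
She is then better off buying only the heavier one.

Let $\eps=\frac1{4m^2}$, give item $j$ the \emph{weight} $w_j=\eps^j$, and define
\[
v_1(S)=|S|+(3-2|S|)\,w(S),
\qquad
v_2(S)=\min\{|S|,2\}.
\]
Both functions vanish on $\emptyset$, and $v_2$ is clearly monotone and submodular.
For $j\notin S$,
\begin{equation}
\label{eq:marginal}
v_1(j\mid S)=1+w_j-2\sum_{i\in S}(w_i+w_j).
\end{equation}
This decreases as $S$ grows, and it is at least $1-4m\eps=1-\frac1m$.
Hence $v_1$ is submodular and monotone, and $\OPT\ge v_1(M)\ge m-1$.

\begin{claim}
In every stable outcome, buyer 1 receives at most one item.
\end{claim}

\begin{proof}
Suppose that buyers 1 and 2 receive $A$ and $B$ in a stable outcome with prices $p$, and that $s=|A|\ge2$.

\smallskip\noindent{\it Step 1: $|B|\ge2$.}
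Take any $a\in A$.
Buyer 1 does not gain by dropping $a$, so $p_a\le v_1(a\mid A\setminus\{a\})$.
This is less than $1$ by~\eqref{eq:marginal}, because $A\setminus\{a\}\ne\emptyset$.
If $|B|\le1$, buyer 2 would therefore gain by adding $a$.

\smallskip\noindent{\it Step 2: $p_b\le p_a$ and $w_b>w_a$ for all $a\in A$ and $b\in B$.}
Buyer 2 cares only about the number of her items, so if $p_b>p_a$ she would gain by replacing $b$ with $a$.
Thus buyer 1 can replace $a$ with $b$ at no extra cost.
Doing so changes her value by $(2s-3)(w_a-w_b)$, which therefore cannot be positive.
As $2s-3>0$ and the weights are distinct, $w_b>w_a$.

\smallskip\noindent{\it Step 3: buyer 1 prefers a single item to $A$.}
By Step 1 there are $b,c\in B$ with $w_b\le\eps w_c$.
Buyer 1 does not gain by adding $b$, and by Step 2 every item of $A$ is lighter than $b$.
So~\eqref{eq:marginal} gives
\[
p_b\;\ge\;v_1(b\mid A)\;\ge\;1-4s\,w_b\;\ge\;1-4m\eps\,w_c\;=\;1-\frac{w_c}{m}.
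\]
By Step 2, each item of $A$ costs at least $p_b$ and at least $p_c$.
Hence
\[
p(A)\;\ge\;p_c+(s-1)\,p_b\;>\;p_c+s-1-w_c .
\]
Since $v_1(A)\le s$, we get
\[
v_1(A)-p(A)\;<\;1+w_c-p_c\;=\;v_1(\{c\})-p_c ,
\]
contradicting stability.\qed
\end{proof}

One item is worth at most $1+\eps$ to buyer 1, and no set is worth more than $2$ to buyer 2.
Every stable outcome thus has welfare at most $3+\eps$.\qed
\end{proof}

\section{Coverage Valuations}

The valuation $v_1$ is already a coverage valuation, so only buyer 2 needs to be changed.

\begin{theorem}
For every $m\ge2$ there are two coverage valuations on $m$ items such that $\OPT\ge m-1$ and every stable outcome has welfare at most $5+\frac1{4m^2}$.
\end{theorem}

\begin{proof}
We first represent $v_1$.
For each pair $\{i,j\}$ of distinct items, create an element of weight $2(w_i+w_j)$ covered by $i$ and $j$.
For each item $j$, create an element of weight $v_1(j\mid M\setminus\{j\})\ge0$ covered by $j$ alone.
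By~\eqref{eq:marginal}, item $j$ covers total weight $1+w_j$.
No element is covered by more than two items, so a set $S$ covers weight
\[
\sum_{j\in S}(1+w_j)-\sum_{\{i,j\}\subseteq S}2(w_i+w_j)
=|S|+w(S)-2(|S|-1)\,w(S)=v_1(S).
\]

Now replace $v_2$ with $\tilde v_2(S)=4\,(1-2^{-|S|})$.
This is a coverage valuation: take one element of weight $4\cdot2^{-m}$ for each $R\subseteq M$, covered by the items of $R$.

The claim in Section~\ref{sec:submodular} used only two properties of $v_2$: it depends only on $|S|$, and its marginal values are at least $1$ when $|S|\le1$.
Both hold for $\tilde v_2$, whose first two marginal values are $2$ and $1$.
So buyer 1 again receives at most one item, and a stable outcome has welfare at most $(1+\eps)+4$.
As before, $\OPT\ge v_1(M)\ge m-1$.\qed
\end{proof}

\section{Conclusions and Open Problems}

The worst-case ratio between optimal welfare and the best stable welfare is $\Theta(m)$ for submodular buyers.
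Two coverage buyers suffice for the lower bound, and its proof needs only the definition of stability.

\paragraph{Open problems.}
Our weights are exponentially small, although each has only $O(m\log m)$ bits.
Does a linear gap persist when all values are integers bounded by a polynomial in $m$?
Also, two budget-additive buyers always admit a constant approximation~\cite{FGL15}, and our construction does not address the question, asked there, of whether this extends to more buyers.

\begin{thebibliography}{9}

\bibitem{BM97}
S.~Bikhchandani and J.~W. Mamer.
Competitive equilibrium in an exchange economy with indivisibilities.
{\em Journal of Economic Theory}, 74(2):385--413, 1997.

\bibitem{FGL13}
M.~Feldman, N.~Gravin, and B.~Lucier.
Combinatorial Walrasian equilibrium.
{\em SIAM Journal on Computing}, 45(1):29--48, 2016.
Preliminary version in STOC 2013; arXiv:1304.2244.

\bibitem{FGL15}
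M.~Feldman, N.~Gravin, and B.~Lucier.
On welfare approximation and stable pricing.
arXiv:1511.02399, 2015.

\bibitem{GS99}
F.~Gul and E.~Stacchetti.
Walrasian equilibrium with gross substitutes.
{\em Journal of Economic Theory}, 87(1):95--124, 1999.

\bibitem{GHK05}
V.~Guruswami, J.~D. Hartline, A.~R. Karlin, D.~Kempe, C.~Kenyon, and F.~McSherry.
On profit-maximizing envy-free pricing.
In {\em SODA}, 2005.

\bibitem{KC82}
A.~S. Kelso and V.~P. Crawford.
Job matching, coalition formation, and gross substitutes.
{\em Econometrica}, 50(6):1483--1504, 1982.

\end{thebibliography}

\appendix
\section*{APPENDIX}

\section{A matching upper bound}
\label{app:upper}

We include the following standard observation to show that Theorem~\ref{thm:main} has the right order.

\begin{proposition}
Every market with $m$ items and any number of submodular buyers has a stable outcome with welfare at least $\OPT/m$.
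\end{proposition}

\begin{proof}
Choose a buyer $i$ and an item $j$ that maximize $\mu=v_i(\{j\})$, and price every item at $\mu$.
By submodularity, $v_k(S)\le\mu|S|$ for every buyer $k$ and set $S$.
Hence $\OPT\le m\mu$, and no set gives any buyer positive utility.
Selling $j$ to $i$, and nothing else, gives every buyer utility zero.
This outcome is therefore stable, and its welfare is $\mu$.\qed
\end{proof}

\end{document}
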